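\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Gmc}{\mathcal{G}}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\GHL}{\mathsf{GHL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sml}{\mathsf{Small}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\st}{\mathsf{star}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\atleast}[2]{\langle {\geq}\,#1\ #2\rangle}

\title{A Short Construction of Interpolants\\ for Hybrid Modal Logics}
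\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the standard decidable hybrid modal logics, a valid implication need not have a Craig interpolant. Jung, Ko{\l}odziejski, and Wolter proved by hypermosaic elimination that, when it does have one, an interpolant can be found in fourfold exponential time. We give a short and self-contained proof of their theorem. A single induction covers all six logics concerned, including those with graded modalities, and it rests on one operation on models: changing the successors of points without changing their types. The proof also saves an exponential. Interpolants can be computed in triply exponential time, which matches the known lower bound for the logics with the universal modality.
\end{abstract}

\section{Introduction}

A \emph{Craig interpolant} for an implication $\varphi\to\psi$ is a formula $\theta$, built from non-logical symbols common to $\varphi$ and $\psi$, that follows from $\varphi$ and implies $\psi$. In modal logic every valid implication has one. This \emph{Craig interpolation property} (CIP) is lost once nominals are added~\cite{ABM01}, and the extensions that regain it are undecidable~\cite{tC05}. One therefore asks which implications have an interpolant, and how to find it. The first problem was shown decidable by Artale et al.~\cite{AJMOW23}. The first elementary bound for the second is due to Jung, Ko{\l}odziejski, and Wolter~\cite{JKW26}.

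Their result concerns the family $\HL=\{\Hmc,\Hmc_@,\Hmc_{@,U}\}$, consisting of modal logic with nominals and its extensions by the $@$-operator and the universal modality, and the family $\GHL=\{\Gmc,\Gmc_@,\Gmc_{@,U}\}$ of the same logics with graded modalities. It states that in all these logics an interpolant, if there is one, can be constructed in fourfold exponential time~\cite[Theorem~1]{JKW26}. The purpose of this paper is to give a simpler proof. It yields the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\Lmc\in\HL\cup\GHL$. There is an algorithm which, on input $\varphi,\psi\in\Lmc$ such that $\varphi\to\psi$ has a Craig interpolant in $\Lmc$, outputs such an interpolant. Its running time, and hence the size of the interpolant, is at most triply exponential in the size of $\varphi$ and $\psi$.
\end{theorem}

Here grades may be written in binary, and the interpolant is written out in full, without sharing subformulae. For $\Hmc_{@,U}$ and $\Gmc_{@,U}$, a triply exponential lower bound on the size of interpolants is proved in~\cite{JKW26}, so for these logics Theorem~\ref{thm:main} also closes the gap left open there.

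The proof combines two ideas. As usual, the \emph{type} of a point records which subformulae of the input it satisfies, and a \emph{mosaic} is a set of types.
\begin{description}
\item[(rewire)] The successors of a point can be exchanged for any other set of points that is compatible with its type. Doing this at all points at once changes no type. Since no point is ever copied, nominals remain singletons.
\item[(label)] We temporarily let the interpolant use a fresh variable $p_t$ for each type $t$, read as ``$t$ has not been ruled out here''. These variables label every point with a mosaic, and we argue by induction on the number of mosaics allowed as labels.
\end{description}
In the inductive step, a labelled model of $\varphi$ and a labelled model of $\neg\psi$ are each summarized by a small model. Either a simple test tells the two apart, or the variables $p_t$ can be strengthened so that some label disappears. If neither were possible, rewiring would produce indistinguishable models of $\varphi$ and $\neg\psi$.

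The proof in~\cite{JKW26} introduces an elimination procedure on hypermosaics, shows that it characterizes realizability, and bounds its number of rounds. It then constructs hyperseparators along the procedure and converts them into formulae. The elimination and the construction are adapted to $@$ and $U$, and are carried out again, using counting functions, for graded modalities. We replace all of this by four short lemmas, the same for every logic, and use neither compactness nor a satisfiability algorithm. The exponential is saved because each case distinction is resolved in the step that introduces it. In~\cite{JKW26} the cases accumulate, and the final conversion ranges over sets of cases.

\subparagraph{Related Work.}
Although no earlier result is used in the proof, several earlier ideas are. Mosaic elimination, as a means of deciding interpolant existence, comes from~\cite{JW21,AJMOW23}, and interpolants are read off an elimination procedure in~\cite{BCV16}. Keeping one formula per type, and strengthening it by a disjunction of the one-step descriptions compatible with that type, is due to Jung, Ko{\l}odziejski, and Wolter~\cite{JKW25,JKW26}. Our stars are a variant of the star-types of~\cite{JKW26}, from which we also take counting up to a threshold and making a new case distinction in every round. Lemma~\ref{lem:sample} is a small model argument in the tradition of selection and filtration~\cite{BRV01}. The alternation of disjunctions and conjunctions in our interpolant is that of the Karchmer--Wigderson translation of protocols into formulae~\cite{KW90}; a single such alternation is used in~\cite{JKW26} when all nominals are shared. For background, see~\cite{KWZ25} on logics without CIP and~\cite{CKW26} on the size of modal interpolants.

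\section{Preliminaries}

The formulae of $\Gmc_{@,U}$ are given by
\[
\chi ::= \top\mid p\mid a\mid\neg\chi\mid\chi\wedge\chi\mid\atleast{k}{R}\chi\mid @_a\chi\mid\dia{U}\chi,
\]
where $p$ is a propositional variable, $a$ a nominal, $R$ a relation symbol, and $k\in\mathbb{N}$ a \emph{grade}. Variables and nominals are called \emph{atoms}. The other Boolean connectives are abbreviations, as are $\dia{R}\chi$ for $\atleast{1}{R}\chi$ and $\langle{\leq}\,k\ R\rangle\chi$ for $\neg\atleast{k{+}1}{R}\chi$. Empty disjunctions are $\bot$ and empty conjunctions are $\top$. Omitting $\dia{U}$ gives $\Gmc_@$, and omitting also $@$ gives $\Gmc$. Allowing only the grade $1$ gives $\Hmc_{@,U}$, $\Hmc_@$, and $\Hmc$, respectively.

A \emph{model} $\M$ has a domain $W^\M$ and a distinguished point, its \emph{root}. It interprets each variable $p$ by a set $p^\M\subseteq W^\M$, each nominal $a$ by a point $a^\M$, and each relation symbol $R$ by a set $R^\M(u)\subseteq W^\M$ of \emph{$R$-successors} for every point $u$. Variables and Boolean connectives have their usual meaning, and $a$ holds at $a^\M$ only. Further, $\M,u\models\atleast{k}{R}\chi$ if $\chi$ holds at $k$ or more points of $R^\M(u)$; $\M,u\models @_a\chi$ if $\chi$ holds at $a^\M$; and $\M,u\models\dia{U}\chi$ if $\chi$ holds at some point of $\M$. We write $\M\models\chi$, and say that $\M$ \emph{satisfies} $\chi$, if $\chi$ holds at the root. Points need not be reachable from the root.

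The set of atoms and relation symbols in $\chi$ is $\sig(\chi)$, and $\Lmc(\sigma)$ consists of the $\chi\in\Lmc$ with $\sig(\chi)\subseteq\sigma$. An \emph{$\Lmc(\sigma)$-separator} for $\varphi_1,\varphi_2$ is a formula in $\Lmc(\sigma)$ that is satisfied by every model of $\varphi_1$ and by no model of $\varphi_2$. The Craig interpolants for $\varphi\to\psi$ are exactly the separators for $\varphi,\neg\psi$ with $\sigma=\sig(\varphi)\cap\sig(\psi)$.

For the rest of the paper fix $\Lmc\in\HL\cup\GHL$, formulae $\varphi_1,\varphi_2\in\Lmc$, and $\sigma\subseteq\sig(\varphi_1)\cup\sig(\varphi_2)$. Let $n$ be the total length of $\varphi_1,\varphi_2$, with grades in binary. Let $\cl$ consist of their subformulae and all nominals occurring in them. Then $|\cl|\leq n$, and the grades $k$ of the formulae $\atleast{k}{R}\chi\in\cl$ sum to at most
\[
\lambda=n2^n.
\]

\section{Warm-Up: Rewiring a Model}

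Let $T_1$ and $T_2$ be two disjoint copies of the powerset of $\cl$. The elements of $T=T_1\cup T_2$ are called \emph{types}; they need not be satisfiable. Take a set $P=\{p_t\mid t\in T\}$ of fresh variables, to be used in the next section. From now on, models interpret just the symbols in $\sig(\varphi_1)\cup\sig(\varphi_2)\cup P$, and each model is assigned a \emph{side} $i\in\{1,2\}$. A model obtained by modifying another keeps its side. In a model $\M$ of side $i$, the type $\tp_\M(u)$ of a point $u$ is the copy in $T_i$ of $\{\chi\in\cl\mid\M,u\models\chi\}$.

A set $X\subseteq W^\M$ is \emph{$R$-suitable} for a type $t$ in $\M$ if, for all $\atleast{k}{R}\chi\in\cl$,
\[
\atleast{k}{R}\chi\in t\quad\text{iff}\quad|\{v\in X\mid\M,v\models\chi\}|\geq k.
\]
For given $t$ and $R$, this depends only on how many points of each type $X$ contains. Clearly, $R^\M(u)$ is $R$-suitable for $\tp_\M(u)$. Any other suitable set can take its place.

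\begin{lemma}\label{lem:rewire}
Let $V\subseteq W^\M$ contain the root and a point of every type that occurs in $\M$. For all $u\in V$ and all $R$, let $X_R(u)\subseteq V$ be $R$-suitable for $\tp_\M(u)$ in $\M$. Restrict $\M$ to $V$ and make $X_R(u)$ the set of $R$-successors of $u$. The result is a model $\B$ with $\tp_\B(u)=\tp_\M(u)$ for all $u\in V$.
\end{lemma}

\begin{proof}
For a nominal $a$, the point $a^\M$ is the only one of its type, so it lies in $V$. Thus $\B$ is a model. We show by induction on $\chi\in\cl$ that $\B,u\models\chi$ iff $\M,u\models\chi$, for all $u\in V$. The cases of atoms, Boolean connectives, and $@_a$ are immediate. For $\atleast{k}{R}\chi$, apply the induction hypothesis to the points of $X_R(u)$ and use suitability. For $\dia{U}\chi$, note that if $\chi$ holds at some point of $\M$, then it holds in $\M$ at a point of $V$ with the same type.
\end{proof}

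\begin{example}
Consider the standard counterexample to CIP, with $\varphi_1=a\wedge\dia{R}a$, $\varphi_2=b\wedge\neg\dia{R}b$, and $\sigma=\{R\}$. Let $\M_1$ be a single $R$-loop and $\M_2$ a single $R$-edge from the root to another point $v$, with $a$ and $b$ naming the root in both. Then $\M_i\models\varphi_i$, and $\dia{R}\dia{R}\top$ distinguishes the two models. However, $\{v\}$ is $R$-suitable for the type of $v$, so we may add a loop at $v$ without falsifying $\varphi_2$. Now every point has exactly one successor, and no formula over $\sigma$ distinguishes the models. Hence there is no separator.\qed
\end{example}

\section{Separators in Hybrid and Graded Hybrid Logics}

A \emph{mosaic} is a set $m\subseteq T$. The \emph{label} of a point $u$ of $\M$ is the mosaic $\lab_\M(u)=\{t\in T\mid\M,u\models p_t\}$. The points with label $m$ are defined by the formula
\[
\widehat m=\bigwedge_{t\in m}p_t\wedge\bigwedge_{t\in T\setminus m}\neg p_t.
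\]
Throughout, $\D$ denotes a \emph{downward closed} set of mosaics: $m'\subseteq m\in\D$ implies $m'\in\D$. Let $\Mod_i(\D)$ be the class of all models $\M$ of side $i$ such that
\[
\M\models\varphi_i\qquad\text{and}\qquad\tp_\M(u)\in\lab_\M(u)\in\D\ \text{ for all }u\in W^\M.
\]
We will separate $\Mod_1(\D)$ from $\Mod_2(\D)$ by a formula of $\Lmc(\sigma\cup P)$, by induction on $|\D|$. The formula is assembled from two kinds of pieces, both in $\Lmc(\sigma\cup P)$.
\begin{itemize}
\item The \emph{tests} are, for every mosaic $m$, the formula $\widehat m$, the formulae $@_a\widehat m$ with $a\in\sigma$ if $\Lmc$ has $@$, and the formula $\dia{U}\widehat m$ if $\Lmc$ has $U$.
\item Let $\Lambda$ consist of the atoms in $\sigma$ and the formulae $\atleast{k}{R}\widehat m$ with $R\in\sigma$ and $m\subseteq T$, where $1\leq k\leq\lambda$ if $\Lmc\in\GHL$ and $k=1$ if $\Lmc\in\HL$. A \emph{star} is a conjunction that lists each member of $\Lambda$ once, in a fixed order, either positively or negated. Each point $u$ satisfies exactly one star, denoted $\st_\M(u)$.
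\end{itemize}

\subsection{Mosaic Elimination}

Informally, a type fits a star if a point of that type can be rewired to satisfy the star.

\begin{definition}\label{def:fit}
Let $\A$ be a model of side $i$. A type $t\in T_i$ \emph{fits} a star $\delta$ in $\A$ if the atoms of $\sigma$ listed positively in $\delta$ are exactly those in $t$ and, for every $R\in\sigma$, there is a set $X_R\subseteq W^\A$ such that
\begin{enumerate}
\item $X_R$ is $R$-suitable for $t$ in $\A$;
\item $X_R$ has at most $\lambda$ points of each label;
\item a formula $\atleast{k}{R}\widehat m\in\Lambda$ is listed positively in $\delta$ iff $X_R$ has at least $k$ points with label $m$.
\end{enumerate}
We call $\A$ a \emph{sample} of a model $\M$ of side $i$ if $\A$ and $\M$ satisfy the same tests and, for every $u\in W^\M$, the type $\tp_\M(u)$ fits $\st_\M(u)$ in $\A$.
\end{definition}

Samples are the cases of our case distinction, so we need them to be small. Let $\Sml_i(\D)$ be the finite set of models in $\Mod_i(\D)$ whose domain is a subset of $\{1,\dots,N\}$, where
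\[
N=\lambda\cdot|T|\cdot2^{|T|}.
\]

\begin{lemma}\label{lem:sample}
Every $\M\in\Mod_i(\D)$ has a sample in $\Sml_i(\D)$.
\end{lemma}

\begin{proof}
Partition $W^\M$ into \emph{cells} of points with the same type and the same label. Choose $\min(\lambda,|C|)$ points from each cell $C$, the root among them, and let $V$ be the set of chosen points. Then $|V|\leq N$.

Consider any $u\in W^\M$ and any $R$. For each $\atleast{k}{R}\chi\in\tp_\M(u)$, mark $k$ points of $R^\M(u)$ that satisfy $\chi$. This marks at most $\lambda$ points. We can therefore extend the marked points to a set $Y\subseteq R^\M(u)$ that has, for each $m$, exactly
\begin{equation}\label{eq:count}
\min\bigl(\lambda,\ |\{v\in R^\M(u)\mid\lab_\M(v)=m\}|\bigr)
\end{equation}
points with label $m$. As $Y$ contains the marked points and is contained in $R^\M(u)$, it is $R$-suitable for $\tp_\M(u)$. It has at most $\min(\lambda,|C|)$ points in each cell $C$, so some $X_R(u)\subseteq V$ has the same number of points as $Y$ in every cell. Then $X_R(u)$ too is $R$-suitable for $\tp_\M(u)$, and its number of points with label $m$ is~\eqref{eq:count}.

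Let $\A$ be the model that Lemma~\ref{lem:rewire} gives for $V$ and the sets $X_R(u)$ with $u\in V$. Points keep their types and labels, so $\A\in\Mod_i(\D)$. The root, the points named by nominals, and the set of labels that occur are the same as in $\M$, so $\A$ and $\M$ satisfy the same tests. Finally, for every $u\in W^\M$, whether or not it lies in $V$, the sets $X_R(u)$ show that $\tp_\M(u)$ fits $\st_\M(u)$ in $\A$: Condition~1 holds because types are preserved, and Conditions~2 and~3 follow from~\eqref{eq:count}. It remains to rename the points of $\A$.
\end{proof}

Now let $\A_1\in\Sml_1(\D)$ and $\A_2\in\Sml_2(\D)$. Relative to this pair, we eliminate every mosaic whose types do not fit a common star. That is, we put
\begin{equation}\label{eq:elim}
\begin{aligned}
F(\delta)&=\bigcup_{i=1,2}\{t\in T_i\mid t\text{ fits }\delta\text{ in }\A_i\},\\
\D'&=\{m\in\D\mid m\subseteq F(\delta)\text{ for some star }\delta\}.
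\end{aligned}
\end{equation}
The set $\D'\subseteq\D$ is again downward closed. The next lemma says that, unless a test distinguishes the pair, some mosaic is eliminated.

\begin{lemma}\label{lem:progress}
If $\A_1$ and $\A_2$ satisfy the same tests and $\D'=\D$, then $\varphi_1,\varphi_2$ have no $\Lmc(\sigma)$-separator.
\end{lemma}

\begin{proof}
For each $m\in\D$ fix a star $\delta_m$ with $m\subseteq F(\delta_m)$. If a point $u$ of $\A_i$ has label $m$, then its type belongs to $m$ and hence fits $\delta_m$ in $\A_i$. For each $R\in\sigma$, replace the $R$-successors of $u$ by a set $X_R$ witnessing this. Do so at all points at once, leave the other relations alone, and call the result $\B_i$. By Lemma~\ref{lem:rewire} with $V=W^{\A_i}$, we have $\B_i\models\varphi_i$. Labels have not changed. In both $\B_1$ and $\B_2$, every point with label $m$ now satisfies $\delta_m$ and has, for each $R\in\sigma$, at most $\lambda$ $R$-successors of each label.

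We show by induction on $\chi\in\Lmc(\sigma)$ that any two points $u,v$ with the same label, each taken from $\B_1$ or $\B_2$, agree on $\chi$. The Boolean cases are trivial.
\begin{itemize}
\item The points agree on atoms of $\sigma$, since they satisfy the same star.
\item Consider $\atleast{k}{R}\chi$. By the induction hypothesis, the truth of $\chi$ at a point depends only on its label. If $\Lmc\in\GHL$, then $u$ and $v$ have equally many $R$-successors of each label, since these numbers are at most $\lambda$ and are thus determined by the star. If $\Lmc\in\HL$, then $k=1$, and the star determines which labels occur among the $R$-successors. In both cases $u$ and $v$ agree.
\item Consider $@_a\chi$. Because of the tests $@_a\widehat m$, the points $a^{\B_1}$ and $a^{\B_2}$ have the same label, so they agree on $\chi$.
\item Consider $\dia{U}\chi$. Because of the tests $\dia{U}\widehat m$, the same labels occur in $\B_1$ and $\B_2$, so $\chi$ holds somewhere in both models or in neither.
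\end{itemize}
Because of the tests $\widehat m$, the two roots have the same label. Thus $\B_1$ and $\B_2$ satisfy the same $\Lmc(\sigma)$-formulae, and there is no separator.
\end{proof}

\subsection{Separator Construction}

Assume that $\varphi_1,\varphi_2$ have an $\Lmc(\sigma)$-separator. By recursion on $|\D|$ we define the $\Lmc(\sigma\cup P)$-formula
\[
\sep_\D=\bigvee_{\A_1\in\Sml_1(\D)}\ \ \bigwedge_{\A_2\in\Sml_2(\D)}\sep_\D(\A_1,\A_2),
\]
where $\sep_\D(\A_1,\A_2)$ is as follows.
\begin{description}
\item[(test)] If $\A_1$ and $\A_2$ disagree on some test, take that test or its negation, whichever $\A_1$ satisfies.
\item[(refine)] Otherwise let $F$ and $\D'$ be given by~\eqref{eq:elim}. By Lemma~\ref{lem:progress} we have $\D'\subsetneq\D$. Take the result of applying to $\sep_{\D'}$ the simultaneous substitution
\begin{equation}\label{eq:subst}
p_t\ \mapsto\ p_t\wedge\bigvee\{\delta\mid\delta\text{ a star with }t\in F(\delta)\}\qquad(t\in T).
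\end{equation}
\end{description}
No separate base case is needed: for $\D=\emptyset$ there are no models, and $\sep_\D=\bot$.

\begin{lemma}\label{lem:correct}
The formula $\sep_\D$ is satisfied by every model in $\Mod_1(\D)$ and by no model in $\Mod_2(\D)$.
\end{lemma}

\begin{proof}
We use induction on $|\D|$. We first show that for all $\A_1\in\Sml_1(\D)$, $\A_2\in\Sml_2(\D)$, and $i\in\{1,2\}$, if $\A_i$ is a sample of $\M\in\Mod_i(\D)$, then
\begin{equation}\label{eq:pair}
\M\models\sep_\D(\A_1,\A_2)\quad\text{iff}\quad i=1.
\end{equation}
In case (test), this holds because $\M$ and $\A_i$ satisfy the same tests. In case (refine), obtain $\M'$ from $\M$ by reinterpreting each $p_t$ as the set of points at which the right-hand side of~\eqref{eq:subst} holds in $\M$. Then $\M\models\sep_\D(\A_1,\A_2)$ iff $\M'\models\sep_{\D'}$. By the induction hypothesis, it suffices to check that $\M'\in\Mod_i(\D')$. The variables $p_t$ do not occur in $\cl$, so types are unchanged and $\M'\models\varphi_i$. The new label of a point $u$ is
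\[
\lab_{\M'}(u)=\lab_\M(u)\cap F(\st_\M(u)).
\]
Both sets on the right contain the type of $u$, the first because $\M\in\Mod_i(\D)$ and the second because $\A_i$ is a sample of $\M$. Moreover, the new label lies in $\D$ by downward closure, and it is contained in $F(\st_\M(u))$, so it lies in $\D'$. This proves~\eqref{eq:pair}.

Now apply Lemma~\ref{lem:sample}. A model in $\Mod_1(\D)$ has a sample $\A_1\in\Sml_1(\D)$, and by~\eqref{eq:pair} it satisfies the disjunct of $\sep_\D$ indexed by $\A_1$. A model in $\Mod_2(\D)$ has a sample $\A_2\in\Sml_2(\D)$, and by~\eqref{eq:pair} it falsifies, in every disjunct, the conjunct indexed by $\A_2$.
\end{proof}

Theorem~\ref{thm:main} is the case $\varphi_1=\varphi$, $\varphi_2=\neg\psi$, $\sigma=\sig(\varphi)\cap\sig(\psi)$ of the following.

\begin{theorem}\label{thm:sep}
If $\varphi_1,\varphi_2$ have an $\Lmc(\sigma)$-separator, then one can be computed in time $2^{2^{2^{O(n)}}}$.
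\end{theorem}

\begin{proof}
Let $\D_0$ be the set of all mosaics, and obtain $\theta\in\Lmc(\sigma)$ from $\sep_{\D_0}$ by replacing every $p_t$ with $\top$. Any model of $\varphi_i$ becomes a member of $\Mod_i(\D_0)$ once it is assigned side $i$ and all $p_t$ are made true everywhere. By Lemma~\ref{lem:correct}, $\theta$ is a separator.

We compute $\theta$ by following its definition. Each of $n$, $\lambda$, and $2^{|T|}$ is at most $N$. Hence a test, a star, a set $\D$, and a model with domain contained in $\{1,\dots,N\}$ can each be written with $N^{O(1)}$ bits. Types, labels, and tests can be evaluated in such a model in time $N^{O(1)}$, and whether a type fits a star is decided by trying all subsets of the domain. So there is a bound $E=2^{N^{O(1)}}$ such that, given $\D$, exhaustive search lists in time $E$ both sets $\Sml_i(\D)$ and, for all pairs $\A_1,\A_2$, either the formula for (test) or the set $\D'$ and the substitution for (refine).

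Let $s_j$ be the greatest length of a formula $\sep_\D$ with $|\D|\leq j$. Such a formula combines at most $E$ formulae $\sep_\D(\A_1,\A_2)$ by $O(E)$ connectives, and a substitution multiplies length by at most $E$. Thus $s_0=O(1)$ and $s_j\leq O(E^2)\cdot s_{j-1}$. Since $|\D_0|\leq N$, all formulae constructed have length at most $E^{O(N)}$. The tree of recursive calls has depth at most $N$ and branching at most $E$, so it has $E^{O(N)}$ nodes. The work at each node is polynomial in $E$ and the lengths of the formulae. The total time is therefore $E^{O(N)}=2^{N^{O(1)}}$. Finally, $|T|\leq2^{n+1}$ gives $N=2^{2^{O(n)}}$.
\end{proof}

\section{Discussion}

We have obtained interpolants for all logics in $\HL\cup\GHL$ from one recursion on sets of mosaics. The existence of a separator was used only to ensure that $\D'\neq\D$ in case (refine). The algorithm can thus be run on any input: if it meets $\D'=\D$, there is no separator by Lemma~\ref{lem:progress}, and otherwise it outputs one.

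\subparagraph*{Changing the Languages.}
The logic $\Lmc$ enters the construction only through the choice of tests and stars, and we never used that $\varphi_1,\varphi_2$ belong to $\Lmc$. Theorem~\ref{thm:sep} therefore holds for arbitrary $\varphi_1,\varphi_2\in\Gmc_{@,U}$. This covers interpolants in a language weaker than that of the input, for which a fourfold exponential bound is noted in~\cite{JKW26}. Inverse relations are not covered, since rewiring does not control the predecessors of a point.

\subparagraph*{Remaining Gaps.}
The lower bounds of~\cite{JKW26} use the universal modality, and we do not know whether three exponentials are needed without it. For interpolants represented as DAGs, the lower bound given there is doubly exponential, while our argument gives only a triply exponential upper bound.

\end{document}
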